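\documentclass[prl,reprint,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\proj}[1]{|{#1}\rangle\langle{#1}|}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Optimal Quantum Refrigeration Driven by Indefinite Causal Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Indefinite causal order (ICO) can drive a refrigerator, but the reported coefficients of performance (COPs) are small and stay finite even when the two reservoirs have the same temperature. Here we determine the best COP of the four-stroke ICO cycle exactly. For a qubit working substance and $N$ thermalizing channels, its supremum over all causal orders, ancilla states, measurements and level spacings is $1-N/(N^2-1)$ times the Carnot value, at every pair of reservoir temperatures. The ICO refrigerator can therefore come arbitrarily close to the Carnot limit. This requires a mixed ancilla and non-cyclic orders. With a pure ancilla the COP obeys a ceiling that also covers the density matrix exponentiation (DME) approach. With cyclic orders it cannot exceed one third of the Carnot value, in any dimension. Mixing the ancilla already helps in the existing four-qubit circuit: at equal temperatures the COP becomes unbounded, and at polarization $0.1$ we predict $1.4$, compared with the reported $0.08$ for ICO and $0.25$ for DME.
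\end{abstract}
\maketitle

\emph{Introduction.} --
Maxwell's demon turns information into cooling, and Landauer's principle sets the price of restoring its memory~\cite{Landauer,SagawaUeda}. The quantum SWITCH~\cite{Switch} gives the demon an unusual source of information. It applies channels in an order controlled by an ancilla, and is the standard example of indefinite causal order (ICO)~\cite{Review}. Felce and Vedral showed that after two identical thermalizing channels act in this way, the ancilla is correlated with the energy of the working substance. They built a refrigeration cycle on this effect~\cite{FV}, which has since been demonstrated with nuclear spins~\cite{XNie}, photons~\cite{Cao} and a cloud quantum computer~\cite{FVT}.

The cycle has so far performed poorly. X.~Nie \emph{et al.}~\cite{XNie} measured a coefficient of performance (COP) of at most $0.08$ with reservoirs of equal temperature, where the Carnot value is infinite. They attributed this to the probabilistic outcome of the ancilla measurement, and raised the COP to about $0.25$ by generalizing the SWITCH circuit to density matrix exponentiation (DME). H.~Nie \emph{et al.}~\cite{HNie} increased the extracted heat by using $N$ channels in cyclic orders and working substances of higher dimension. They also tripled the performance by giving the demon access to the reservoir qubits. All these schemes start from a pure ancilla, and their COPs remain finite at equal temperatures. A loss of ancilla purity has been found to weaken the temperature shift~\cite{Sharma}, and ancilla decoherence to lower the COP~\cite{Molitor}.

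In this Letter, we find the optimal COP of the cycle for every number of channels, and show that it tends to the Carnot value. The upper bound comes from an inequality between the information that the SWITCH supplies and the entropy that it adds to the ancilla. A matching refrigerator uses a mixed ancilla and non-cyclic orders. The work is theoretical, and the proofs are given in the Supplemental Information (SI) below.

\emph{Theory.} --
We set $k_\text{B}=1$. The working substance is a qubit with Hamiltonian $H=\Delta\proj{1}$. At the cold temperature $T_\text{C}$ its thermal state is $\tau=q\proj0+p\proj1$, with $p=1/(1+e^{\Delta/T_\text{C}})$ and $q=1-p$. At the hot temperature $T_\text{H}\ge T_\text{C}$ we write $\tau_\text{H}$ and $p_\text{H}$. As in Ref.~\cite{FV}, the ancilla has zero Hamiltonian. It may have any finite dimension, and each basis state $\ket{k}$ selects an order $\pi_k$ of $N$ channels $\rho\mapsto\tau\Tr\rho$. Different basis states may select the same order.

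The cycle is that of Refs.~\cite{FV,XNie}, with an arbitrary initial ancilla state $\omega$.
(i) The working substance, in the state $\tau$, passes through the SWITCH. The demon then measures the ancilla: it applies any unitary to the ancilla and a blank memory, and reads one memory bit, with outcome $+$ or $-$.
(ii) If the outcome is $-$, the working substance thermalizes with the hot reservoir.
(iii) It thermalizes with the cold reservoir.
(iv) The ancilla and the memory are restored to their initial states, using a reservoir at temperature $T_\text{R}$.

Let $P_-$ be the probability of the outcome $-$, and $\rho_-$ the corresponding state of the working substance. The mean heat moved from the cold to the hot reservoir and the mean work are
\begin{align}
Q&=P_-\Tr[(\rho_--\tau_\text{H})H],\label{Q}\\
W&=T_\text{R}\,[S(\omega_\text{f})-S(\omega)].\label{W}
\end{align}
Here $S$ is the von Neumann entropy and $\omega_\text{f}$ is the joint state of ancilla and memory before stroke (iv). Equation~\eqref{W} is the Landauer cost of the restoration~\cite{Esposito}. The same accounting is standard for classical demons that run on partially ordered memories~\cite{Mandal,Barato}, and we take the idea of using such a memory from that literature. For $Q>0$ the COP is $\eta=Q/W$. Both outcomes are included, and for a pure ancilla qubit measured projectively this is the COP of Refs.~\cite{FV,XNie}. The second law limits it to
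\begin{equation}
\eta_\text{C}=\frac{T_\text{C}T_\text{H}}{T_\text{R}(T_\text{H}-T_\text{C})},
\end{equation}
which is the usual Carnot value $T_\text{C}/(T_\text{H}-T_\text{C})$ when the reset uses the hot reservoir.

A pure ancilla imposes a much lower ceiling. With $h$ the binary entropy in nats, it gives (SI, Sec.~A)
\begin{equation}\label{pure}
\eta\le\frac{\Delta}{T_\text{R}}\frac{pq}{h(p)}\le\frac{1}{T_\text{R}}\min\Big\{T_\text{C},\frac{\Delta}{4\ln2}\Big\}.
\end{equation}
This holds for any stroke (i) that leaves the working qubit thermal on average, and so also for the controlled partial swaps of DME. With the choice $T_\text{R}=\Delta$ of Ref.~\cite{XNie}, no such scheme can exceed $0.361$. Our main result gives the optimum when the ancilla is unrestricted.

\begin{theorem}\label{main}
Let $N\ge2$ and $0<T_\text{C}<T_\text{H}<\infty$. The supremum of the COP over the gap $\Delta$, the ancilla, the orders and the measurement is
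\begin{equation}
\sup\eta=\kappa_N\,\eta_\text{C},\qquad \kappa_N=1-\frac{N}{N^2-1}.
\end{equation}
If only cyclic shifts of one order are allowed, the supremum is $\eta_\text{C}/3$ for every $N$, even when all finite-dimensional working substances are admitted.
\end{theorem}

The first values are $\kappa_2=1/3$, $\kappa_3=5/8$ and $\kappa_4=11/15$, and $\kappa_N\to1$. Three channels thus suffice to surpass every cyclic SWITCH refrigerator that acts on the working substance alone.

\emph{Realizing the $N$-channel ICO process.} --
The output of the SWITCH does not depend on how the channels are implemented~\cite{Switch}, so we may realize each one as a SWAP with a reservoir qubit in the state $\tau$~\cite{FV}. Label the working qubit $0$ and the reservoir qubits $1,\dots,N$, and put $n=N+1$. If channel $\pi(1)$ acts first and $\pi(N)$ last, the SWAPs move the contents of the qubits around the cycle
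\begin{equation}
0\to\pi(1)\to\cdots\to\pi(N)\to0 .
\end{equation}
This description of orders by cycles appears in Ref.~\cite{Wilson}. Let $U_\pi$ be the corresponding unitary. Let $C_\pi$ be the $n\times n$ permutation matrix whose $(i,j)$ entry is $1$ when the content of $j$ moves to $i$.

Permutations conserve the number of qubits in each level. After the SWITCH, the ancilla and working substance are therefore in the state $\sum_e p_e\,\sigma_e\otimes\proj{e}$, where $p_0=q$, $p_1=p$, and
\begin{equation}\label{gram}
\begin{split}
\bra{k}\sigma_e\ket{l}&=G_e(k,l)\,\bra{k}\omega\ket{l},\\
p_e\,G_e(k,l)&=\Tr\big[\proj{e}_0\,U_{\pi_k}\tau^{\otimes n}U_{\pi_l}^\dagger\big].
\end{split}
\end{equation}
Each $G_e$ is positive semidefinite with unit diagonal. The ancilla alone is in the state $\sigma=\sum_ep_e\sigma_e$, obtained from $\omega$ by entrywise multiplication with $G=\sum_ep_eG_e$. These formulas hold in any dimension, with $p_e$ the thermal populations.

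\emph{Results of the ICO process.} --
Two quantities govern the cycle: the information that the ancilla holds about the working substance, and the entropy that it has gained,
\begin{equation}
I=S(\sigma)-\sum_ep_eS(\sigma_e),\qquad \Sigma=S(\sigma)-S(\omega).
\end{equation}
The first limits the heat and the second must be paid for (SI, Sec.~A):
\begin{equation}\label{QW}
\Big(\frac1{T_\text{C}}-\frac1{T_\text{H}}\Big)Q\le I,\qquad W\ge T_\text{R}\Sigma .
\end{equation}
The Carnot limit requires $I/\Sigma\to1$. As Felce and Vedral observed, however, the SWITCH also creates correlations with the reservoirs, and these go unused~\cite{FV}. The next result says how much of this loss is unavoidable.

\begin{theorem}\label{info}
For a qubit at any temperature, any orders of $N\ge2$ channels and any ancilla state, $I\le\kappa_N\Sigma$. For cyclic orders, $I\le\Sigma/3$ in every finite dimension.
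\end{theorem}

The first bound follows from a limit on heralded heating. For $N\ge3$, no outcome of any ancilla measurement can leave the working qubit with a ground-state population below $N/(N^2-1)$ (SI, Secs.~B and C). The second bound reflects the fact that two cyclic orders differ by a cyclic exchange of three qubits, only one of which is the working substance (SI, Sec.~D). Together with Eq.~\eqref{QW}, Theorem~\ref{info} proves the upper bounds in Theorem~\ref{main}.

\emph{Realizing the optimal ICO refrigerator.} --
We begin with the four-qubit circuit of Ref.~\cite{XNie} and change only the ancilla state, to
$\omega=\frac{1+r}{2}\proj{+}+\frac{1-r}{2}\proj{-}$.
The demon measures in the basis $\ket{\pm}$. The off-diagonal entries of $G_e$ are $p_e^2$, so the outcome $-$ has probability $(1-rp_e^2)/2$ when the working qubit is in level $e$. With $g=p^3+q^3=1-3pq$, we obtain
\begin{equation}\label{two}
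\begin{split}
Q&=\frac{\Delta}{2}\big[r\,pq(q-p)-(p_\text{H}-p)(1-rg)\big],\\
W&=T_\text{R}\Big[h\Big(\frac{1-rg}{2}\Big)-h\Big(\frac{1-r}{2}\Big)\Big].
\end{split}
\end{equation}
At $T_\text{H}=T_\text{C}$ the heat is linear in the polarization $r$, while the work is quadratic for small $r$. Hence
\begin{equation}
\eta=\frac{\Delta}{T_\text{R}}\,\frac{q-p}{3(2-3pq)}\,\frac1r+O(r),
\end{equation}
which is unbounded. The success probability meanwhile tends to $1/2$, so a probabilistic outcome does not by itself limit the COP.

The operating point of Ref.~\cite{XNie} is $T_\text{H}=T_\text{C}=0.6\Delta$ and $T_\text{R}=\Delta$. There Eq.~\eqref{two} gives $\eta=0.09$ for $r=1$, $\eta=0.27$ for $r=0.5$, and $\eta=1.42$ for $r=0.1$. The last value is more than five times the DME result and almost four times the ceiling~\eqref{pure}. The price is that the heat per cycle falls by the factor $r$.

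To reach $\kappa_N\eta_\text{C}$ at unequal temperatures, we use non-cyclic orders. Take a nonzero real vector $v$ with $\sum_{j=1}^Nv_j=0$, and define two orthonormal ancilla states
\begin{equation}\label{ab}
\ket{a}\propto\sum_\pi\ket{\pi},\qquad
\ket{b}\propto\sum_\pi\big(Nv_{\pi(N)}+v_{\pi(1)}\big)\ket{\pi}.
\end{equation}
For $N=3$ and $v=(1,-1,0)$, for example, $\ket b$ is proportional to
$\ket{123}-2\ket{132}-\ket{213}+2\ket{231}-3\ket{312}+3\ket{321}$.
Let $x=\Delta(1/T_\text{C}-1/T_\text{H})$, and let $\Pi_\perp$ project onto the complement of $\ket a$ and $\ket b$. The ancilla is prepared in
\begin{equation}\label{omega}
\omega=w\Big[\proj{a}+\frac{1}{x}\,\Pi_\perp+\frac{e^{-x}}{x}\proj{b}\Big],
\end{equation}
where $w$ normalizes the state. The demon declares the outcome $-$ when it finds $\ket b$.

The mechanism is simplest at a large gap, where two of the $n$ qubits are rarely excited together. A single excitation moves from one qubit to another and may kick the ancilla out of $\ket a$. A kick into $\ket b$ costs an entropy of about $x$. If the excitation has landed on the working qubit, the demon delivers the heat $\Delta$ for this cost, which is the Carnot rate. The states~\eqref{ab} interfere so that a fraction $\kappa_N$ of the kicks into $\ket b$ are of this useful kind. Kicks into $\Pi_\perp$ bring no comparable gain, but that subspace is already populated, so each costs only $\ln x$. Section~E of the SI proves that
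\begin{equation}\label{rate}
\eta\ge\kappa_N\,\eta_\text{C}\Big[1-O\Big(\frac{\ln x}{x}\Big)\Big]
\end{equation}
as $\Delta\to\infty$ with $N$ and the temperatures fixed. It also shows that at most $N(N+1)$ of the $N!$ orders are needed, and that stroke (iv) need not be quasistatic. Any two distinct cyclic orders give the same matrices $G_e$ as the case $N=2$, and so reach $\eta_\text{C}/3$. This completes the proof of Theorem~\ref{main}.

\emph{Discussion.} --
The low COP of earlier ICO refrigerators comes from two restrictions. A pure ancilla keeps it finite at equal temperatures, and cyclic orders waste at least two thirds of the entropy added to the ancilla. Once both are lifted, the original cycle approaches the Carnot limit, with its isochoric strokes unchanged and with no access to the reservoir qubits. Felce and Vedral remarked that their two-channel cycle already comes close to this limit for a very cold reservoir~\cite{FV}. Measured against $\eta_\text{C}$, which accounts for the resetting temperature, Theorem~\ref{main} excludes this. For $r=1$ and a large gap, Eq.~\eqref{two} gives $\eta\to(1-T_\text{C}/T_\text{H})\,\eta_\text{C}/3$.

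Several limitations remain. Our construction converges slowly, and its heat per cycle is at most $p\Delta$, which vanishes exponentially as the optimum is approached. The best COP at a prescribed cooling power is open. So is the exact constant for non-cyclic orders and working substances larger than a qubit, which lies between $\kappa_N$ and $1$. As in earlier work, we do not charge for implementing the SWITCH. Nor do we claim an advantage over causally ordered circuits with access to the reservoirs, which can reproduce its action~\cite{FV,Capela}. The prediction~\eqref{two}, on the other hand, needs only a partially polarized ancilla and can be tested in existing setups.

\section*{Supplemental Information}

We use four standard facts~\cite{NC}: concavity of $S$, strong subadditivity, the Holevo bound, and nonnegativity of the relative entropy $D(\cdot\|\cdot)$. We also use that unital channels do not decrease $S$. Entrywise multiplication by a positive semidefinite matrix with unit diagonal is such a channel, so $S(\sigma_e)\ge S(\omega)$.

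\subsection*{A. Bounds on heat and work}

Write $\beta=1/T$. For any state $\rho$ of a finite-dimensional working substance,
\begin{multline*}
(\beta_\text{C}-\beta_\text{H})\Tr[(\rho-\tau_\text{H})H]\\
=D(\rho\|\tau)-D(\rho\|\tau_\text{H})-D(\tau_\text{H}\|\tau)\le D(\rho\|\tau).
\end{multline*}
Therefore $(\beta_\text{C}-\beta_\text{H})Q\le\sum_\pm P_\pm D(\rho_\pm\|\tau)$. The states $\rho_\pm$ are diagonal and average to $\tau$, so this sum is the mutual information between the outcome and the level $e$. By the Holevo bound it is at most $I$.

The measurement acts on $\sigma$ and a pure memory by a unitary followed by the dephasing of one bit. Hence $S(\omega_\text{f})\ge S(\sigma)$. This proves Eq.~\eqref{QW}.

Now let $\omega$ be pure and the working substance a qubit, and write $P=P_-$. The state $\omega_\text{f}$ is block diagonal in the outcome, so $W\ge T_\text{R}h(P)$. The probability that the outcome is $-$ and the qubit is excited is at most $\min\{P,p\}$. Since $p_\text{H}\ge p$,
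\[
Q/\Delta\le\min\{P,p\}-Pp=\min\{Pq,\;p(1-P)\}.
\]
By concavity of $h$, the ratio $P/h(P)$ increases and $(1-P)/h(P)$ decreases. The resulting bound on $\eta$ is thus largest at $P=p$, which gives the first inequality in Eq.~\eqref{pure}. For the second, $h(p)=p\Delta/T_\text{C}-\ln q\ge p\Delta/T_\text{C}$. Also, with $y=q-p$,
\[
\ln2-h(p)=\sum_{k\ge1}\frac{y^{2k}}{2k(2k-1)}\le y^2\ln2,
\]
so $h(p)\ge4pq\ln2$.

\subsection*{B. The constant $\kappa_N$}

Let $\mathcal X$ be the space of complex $n\times n$ matrices, indexed by $0,\dots,N$, whose diagonal entries, row sums and column sums all vanish. We write $X_0$ for row $0$ of $X$ and use the Hilbert--Schmidt norm. For $v\in\mathbb C^N$ with $\sum_jv_j=0$, define
\begin{equation}\label{F}
F(v)=\frac{1}{(N-2)!}\sum_\pi\big(Nv_{\pi(N)}+v_{\pi(1)}\big)\,C_\pi .
\end{equation}
The coefficients sum to zero and the cycles have no fixed points, so $F(v)\in\mathcal X$.

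\begin{lemma}\label{matrix}
Every $X\in\mathcal X$ satisfies $\|X_0\|^2\le\kappa_N\|X\|^2$. Equality holds for $X=F(v)$.
\end{lemma}

\begin{proof}
We first compute $F=F(v)$. Take $\pi$ uniformly at random and let $i\ne j$ be channels. Each of the following events has probability $1/N$.

If $j$ is last, the mean of $v_{\pi(1)}$ is $-v_j/(N-1)$. If $i$ is first, the mean of $v_{\pi(N)}$ is $-v_i/(N-1)$. If $j$ immediately precedes $i$, the last channel is uniform among those other than $j$, and the first is uniform among those other than $i$. The means of $v_{\pi(N)}$ and $v_{\pi(1)}$ are then $-v_j/(N-1)$ and $-v_i/(N-1)$. It follows that
\begin{gather*}
F_{0j}=(N^2-N-1)v_j,\qquad F_{i0}=-v_i,\\
F_{ij}=-(Nv_j+v_i).
\end{gather*}

For $X\in\mathcal X$ we have $\sum_{i\ge1}X_{ij}=-X_{0j}$ and $\sum_{j\ge1}X_{ij}=-X_{i0}$. The terms containing $X_{i0}$ then cancel in the inner product, leaving
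\begin{equation}\label{inner}
\Tr[F^\dagger X]=(N^2-1)\sum_j\bar v_jX_{0j}.
\end{equation}
Taking $X=F$ gives $\|F\|^2=(N^2-1)(N^2-N-1)\|v\|^2$. Since $\|F_0\|^2=(N^2-N-1)^2\|v\|^2$, the equality follows.

For general $X$, choose $v_j=X_{0j}$ and apply the Cauchy--Schwarz inequality to Eq.~\eqref{inner}:
\[
(N^2-1)^2\|X_0\|^4\le(N^2-1)(N^2-N-1)\|X_0\|^2\|X\|^2 .
\]
This is the claimed bound.
\end{proof}

\subsection*{C. Theorem~\ref{info} for a qubit}

The two orders of $N=2$ channels are cyclic and are covered by Sec.~D. Here let $N\ge3$ and put $\alpha=1-\kappa_N=N/(N^2-1)$. Then $\alpha\le3/8<q$.

\begin{lemma}\label{herald}
For every complex combination $M=\sum_\pi\mu_\pi U_\pi$,
\[
\Tr\big[\proj0_0\,M\tau^{\otimes n}M^\dagger\big]\ge\alpha\Tr\big[M\tau^{\otimes n}M^\dagger\big].
\]
\end{lemma}

\begin{proof}
Regard $\ket0$ as spin up. We decompose the $n$ qubits by total spin $j$, as in the theory of qubit purification~\cite{CEM}:
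\[
(\mathbb C^2)^{\otimes n}=\bigoplus_jV_j\otimes W_j .
\]
Here $V_j$ carries the spin and permutations act only on $W_j$. Thus $M\tau^{\otimes n}M^\dagger=\bigoplus_j\tau_j\otimes M_jM_j^\dagger$, with $\tau_j\propto e^{\Delta J_z/T_\text{C}}$. It suffices to show that, in each nonzero block after normalization, qubit $0$ is in its ground state with probability at least $\alpha$.

By the Wigner--Eckart theorem, the $z$ component of the spin of qubit $0$, compressed to a block, has the form $J_z\otimes L_j$. The ground-state probability is therefore $\frac12+\langle J_z\rangle\langle L_j\rangle$, and $0\le\langle J_z\rangle\le j$ because the temperature is positive. So it is at least $\min\{\frac12,\gamma_j\}$, where $\gamma_j$ is its value when $\tau_j$ is replaced by the highest-weight state $\ket{j,j}$. It remains to show that $\gamma_j\ge\alpha$.

For $j=n/2$ no qubit is excited, and $\gamma_j=1$.

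Let $j\le n/2-2$. The other $N$ qubits have total spin $j-\frac12$ or $j+\frac12$, and this spin commutes with $\proj0_0$. In a highest-weight state, the Clebsch--Gordan coefficients give ground-state probability $1$ in the first case and $1/(2j+2)$ in the second. Hence
\[
\gamma_j\ge\frac{1}{2j+2}\ge\frac{1}{N-1}>\alpha .
\]

Finally let $j=n/2-1$. The highest-weight vectors are the one-excitation states whose $n$ amplitudes sum to zero. Their projector is $\Pi=\openone-E/n$, where $E$ is the all-ones matrix. On one-excitation states $M$ acts as $Y=\sum_\pi\mu_\pi C_\pi$, so
\[
1-\gamma_j=\|(Y\Pi)_0\|^2/\|Y\Pi\|^2 .
\]
The matrix $Y$ has zero diagonal, and all its row and column sums equal $s=\sum_\pi\mu_\pi$. Thus $Y=X+s(E-\openone)/N$ with $X\in\mathcal X$, and
\[
Y\Pi=X-\frac{s}{N}\,\Pi .
\]
Each row of $X$ is orthogonal to the same row of $\Pi$, so the squared norms add, both for row $0$ and in total. Lemma~\ref{matrix} gives $\|X_0\|^2\le\kappa_N\|X\|^2$, and $\|\Pi_0\|^2=\|\Pi\|^2/n\le\kappa_N\|\Pi\|^2$. Therefore $1-\gamma_j\le\kappa_N$.
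\end{proof}

By Eq.~\eqref{gram}, Lemma~\ref{herald} says that $qG_0-\alpha G$ is positive semidefinite. Its diagonal entries equal $q-\alpha>0$, so
\[
qG_0=\alpha G+(q-\alpha)G',
\]
where $G'$ is positive semidefinite with unit diagonal. Multiplying entrywise by $\omega$ gives $q\sigma_0=\alpha\sigma+(q-\alpha)\sigma'$, where $\sigma'$ is a state with $S(\sigma')\ge S(\omega)$. Concavity and $S(\sigma_1)\ge S(\omega)$ now yield
\[
qS(\sigma_0)+pS(\sigma_1)\ge\alpha S(\sigma)+(1-\alpha)S(\omega).
\]
Subtracting both sides from $S(\sigma)$ gives $I\le\kappa_N\Sigma$. \hfill$\square$

\subsection*{D. Theorem~\ref{info} for cyclic orders}

Let the working substance have any finite dimension. Two distinct cyclic orders have the form $AB$ and $BA$ for blocks of channels $A$ and $B$. The operator $U_{AB}U_{BA}^\dagger$ cyclically exchanges system $0$, the first system of $A$ and the first system of $B$, and fixes the others. Since $\tau^{\otimes n}$ commutes with permutations, Eq.~\eqref{gram} gives $G_e(k,l)=p_e^2$ whenever $\pi_k\ne\pi_l$, as found in Refs.~\cite{CWC,HNie}. Thus
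\[
\sigma_e=p_e^2\,\omega+(1-p_e^2)\,\omega_\text{d},
\]
where $\omega_\text{d}$ is $\omega$ with the coherences between different orders removed. In particular $S(\omega_\text{d})\ge S(\omega)$.

Consider an auxiliary ensemble. Draw three independent labels $e_1,e_2,e_3$ from the distribution $p_e$. Prepare a system $\mathsf A$ in $\omega$ if all three agree, and in $\omega_\text{d}$ otherwise. Given any one label $e_i=e$, the state of $\mathsf A$ is $\sigma_e$. Each label therefore has mutual information $I$ with $\mathsf A$. Because the labels are independent, strong subadditivity gives
\begin{align*}
3I&\le I(\mathsf A:e_1e_2e_3)\\
&=S(\sigma)-gS(\omega)-(1-g)S(\omega_\text{d})\le\Sigma,
\end{align*}
where $g=\sum_ep_e^3$. \hfill$\square$

\subsection*{E. Approaching the optimum}

\emph{The ancilla.} Let
\[
P_{ij}=\sum_k(C_{\pi_k})_{ij}\proj k
\]
project onto the orders that move the content of $j$ to $i$. Note that $\sum_{ij}P_{ij}=n\openone$. The states~\eqref{ab} are orthogonal, and Eq.~\eqref{F} shows that $\bra bP_{ij}\ket a\propto F_{ij}$ with $F=F(v)\neq0$. This is the only property that we need. Define
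\[
R_0=\sum_j|\bra bP_{0j}\ket a|^2,\qquad R=\sum_{ij}|\bra bP_{ij}\ket a|^2 .
\]
Lemma~\ref{matrix} gives $R_0/R=\kappa_N$.

A smaller ancilla has the same property. The matrices $C_\pi$ have only $N(N+1)$ off-diagonal entries, so $F=\sum_k\mu_kC_{\pi_k}$ with at most $N(N+1)$ real nonzero coefficients. These sum to zero, because the rows of $F$ do. We may then take $\ket a\propto\sum_k\sqrt{|\mu_k|}\,\ket k$ and $\ket b\propto\sum_k\operatorname{sgn}(\mu_k)\sqrt{|\mu_k|}\,\ket k$.

In either case let $d$ be the dimension of the ancilla, which is independent of $\Delta$. For $x\ge1$, the state~\eqref{omega} has $w\ge1/d$ and
\begin{equation}\label{sandwich}
w\proj a\le\omega\le w\big(\proj a+x^{-1}\openone\big).
\end{equation}

\emph{The output state.} Expand $\tau^{\otimes n}$ in bit strings $z$ with probabilities $p(z)$. Equation~\eqref{gram} becomes
\[
p_e\sigma_e=\sum_zp(z)\sum_{y:\,y_0=e}\Lambda_{yz}\,\omega\,\Lambda_{yz},
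\]
where $\Lambda_{yz}=\sum_k\bra yU_{\pi_k}\ket z\,\proj k$. These are projectors with $\sum_y\Lambda_{yz}=\openone$. Sorting the strings by their number of excitations gives
\begin{align}
\sigma&=q^n\omega+q^Np\sum_{ij}P_{ij}\,\omega\,P_{ij}+\mathcal R,\label{s}\\
p\sigma_1&\ge q^Np\sum_jP_{0j}\,\omega\,P_{0j}.\label{s1}
\end{align}
The remainder $\mathcal R$ is positive semidefinite. Its trace is the probability of two or more excitations, which is at most $n^2p^2$.

\emph{The heat.} Equation~\eqref{Q} reads
\[
Q/\Delta=p\bra b\sigma_1\ket b-p_\text{H}\bra b\sigma\ket b .
\]
By Eqs.~\eqref{sandwich} and \eqref{s1}, the first term is at least $q^NpwR_0$. By Eq.~\eqref{s}, $\bra b\sigma\ket b\le we^{-x}/x+np$. Using $p_\text{H}\le pe^x$ and $w\ge1/d$, we find
\begin{equation}\label{Qlow}
\frac{Q}{\Delta\,pw}\ge q^NR_0-\frac1x-nd\,p_\text{H}.
\end{equation}

\emph{The work.} Put
\[
K=-\ln(\omega/w)=(\openone-\proj a)\ln x+x\proj b\ \ge0 .
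\]
The demon's bit only records whether the ancilla is in $\ket b$. After stroke (iii) it can be cleared by a reversible controlled gate. The ancilla is left in a dephased state $\tilde\sigma$ with $S(\tilde\sigma)=S(\omega_\text{f})$ and $\Tr[\tilde\sigma K]=\Tr[\sigma K]$. Since $D(\tilde\sigma\|\omega)\ge0$,
\begin{equation}\label{quench}
W\le T_\text{R}\Tr[(\sigma-\omega)K].
\end{equation}
The right-hand side is the exact cost of a simple reset: switch on the Hamiltonian $T_\text{R}K$ suddenly, let the ancilla equilibrate to $\omega$ at temperature $T_\text{R}$, and switch it off. The estimates below therefore hold for this reset too.

From the form of $K$ and Eq.~\eqref{sandwich},
\[
\sum_{ij}\Tr[P_{ij}\,\omega\,P_{ij}K]\le n\ln x+xw\Big(R+\frac nx\Big).
\]
Insert Eq.~\eqref{s} into Eq.~\eqref{quench} and drop the nonpositive term $(q^n-1)\Tr[\omega K]$. This gives
\begin{equation}\label{Wup}
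\frac{W}{T_\text{R}\,pw}\le xR+n+nd\ln x+n^2d\,p\,(x+\ln x).
\end{equation}

\emph{The limit.} Let $\Delta\to\infty$ at fixed temperatures. Then $x\to\infty$, while $p$ and $p_\text{H}$ decay exponentially in $x$. For large $x$, Eq.~\eqref{Qlow} gives $Q>0$, and hence $W>0$ by Eq.~\eqref{QW} and Theorem~\ref{info}. Dividing Eq.~\eqref{Qlow} by Eq.~\eqref{Wup},
\[
\eta\ge\frac{\Delta}{T_\text{R}\,x}\,\frac{R_0}{R}\Big[1-O\Big(\frac{\ln x}{x}\Big)\Big].
\]
Since $\Delta/(T_\text{R}x)=\eta_\text{C}$ and $R_0/R=\kappa_N$, this is Eq.~\eqref{rate}. \hfill$\square$

\end{document}
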